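\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\CC}{\mathcal C}\newcommand{\cD}{\mathcal D}\newcommand{\CE}{\mathcal E}
\newcommand{\CN}{\mathcal N}\newcommand{\CY}{\mathcal Y}\newcommand{\CZ}{\mathcal Z}
\newcommand{\tN}[1]{\widetilde{\mathcal N}_n^{[#1]}}
\newcommand{\tM}{\widetilde{\mathcal M}_n}
\newcommand{\Ob}{O_{\breve F}}\newcommand{\kb}{\bar k}
\newcommand{\BE}{\mathbb E}\newcommand{\bE}{\overline{\mathbb E}}\newcommand{\BV}{\mathbb V}
\newcommand{\F}{\mathbf F}\newcommand{\V}{\mathbf V}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}\newcommand{\fy}{\mathfrak y}
\newcommand{\cent}{\mathrm{cent}}\newcommand{\Fil}{\mathrm{Fil}}\newcommand{\DL}{\mathrm{DL}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\U}{\mathrm U}\newcommand{\rs}{\mathrm{rs}}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Orb}{Orb}
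\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Spf}{Spf}\DeclareMathOperator{\val}{val}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\title[Local equations of Kudla--Rapoport divisors]{Local equations of Kudla--Rapoport divisors and the regularity conjecture of Li--Rapoport--Zhang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the first part of the paper, we prove a recursion for the local equations of Kudla--Rapoport divisors on unramified unitary Rapoport--Zink spaces. It holds at every parahoric level and for vectors of every valuation. In the second part, we apply it to the integral models $\tN r$ of Li, Rapoport and Zhang. These were conjectured to be regular with tame normal crossings special fiber, and this was known for $r=1$ and for even $r$. We determine their complete local rings for all odd $r$. The models are always regular, so that the graph version of the arithmetic transfer conjecture holds unconditionally. The normal crossings assertion is false for every odd $r\geq3$. It becomes true after one blow-up in a smooth center, and this blow-up is a cover of degree $q+1$ of a parahoric Rapoport--Zink space.
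\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The arithmetic fundamental lemma (AFL) of W.~Zhang \cite{Z1} expresses intersection numbers on unitary Rapoport--Zink spaces (RZ spaces) of hyperspecial level as derivatives of Jacquet--Rallis orbital integrals. It is now a theorem, cf.~\cite{Z2}, \cite{MZ}, \cite{ZZ}. Its variants at deeper level, the \emph{arithmetic transfer} (AT) conjectures, require regular integral models on which to intersect. In \cite{LRZ}, Li, Rapoport and Zhang formulate AT conjectures which involve a family of integral models of non-parahoric level, and they determine the structure of the first member of this family. Here we do this for the whole family.

Let $p$ be odd, and let $F/F_0$ be an unramified quadratic extension of $p$-adic fields. Let $\varpi$ be a uniformizer of $F_0$ and $q$ the size of its residue field. Let $\CN_n^{[r]}$ be the basic RZ space of signature $(1,n-1)$ with polarization of type $r$, and put $\CN_n=\CN_n^{[0]}$. For $0\le r\le n$, the space $\tN r$ of \cite[\S3.5]{LRZ} is a correspondence
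\[
\CN_n^{[r]}\xleftarrow{\ \pi_1\ }\tN r\xrightarrow{\ \pi_2\ }\CN_{n+1}.
\]
For even $r$ it is an RZ space of parahoric level. For odd $r$, the morphism $\pi_2$ factors through the Kudla--Rapoport divisor $\CZ(u)$ of a vector $u$ of length $\varpi$. This divisor is formally smooth outside a discrete set $\CZ(u)^\cent$ of \emph{center points}.

The structure theorem \cite[Thm.~1.0.1]{LRZ} concerns $r=1$. It says that $\tN1$ is regular, that $\pi_1$ is a ramified cover of degree $q+1$, and that $\pi_2$ is the blow-up of $\CZ(u)$ in some ideal supported on $\CZ(u)^\cent$. For general $r$, \cite[Conj.~3.5.1]{LRZ} predicts that $\tN r$ is regular and that its special fiber is a \emph{tame divisor with normal crossings}. The latter means that, in each complete local ring, $\varpi$ is a monomial in a regular system of parameters whose non-zero exponents are prime to $p$.

To state our main result, let $m\geq1$. For $\nu\in\{1,2\}$ with $\nu\le m$, put
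\begin{equation}\label{Phi}
\Phi_\nu=y_1\Bigl(y_\nu^q+\sum_{1\le j\le m,\ j\ne\nu}w_jy_j^q\Bigr).
\end{equation}
This is a polynomial in the $2m-1$ variables $y_1,\dots,y_m$ and $w_j$ ($j\neq\nu$).

\begin{theorem}\label{main}
Let $r=2m-1$ be odd, with $1\le r\le n$. Let $\CC\subset\tN r$ be the scheme-theoretic preimage of the reduced scheme $\CZ(u)^\cent$.
\begin{enumerate}
\item The formal scheme $\tN r$ is regular of dimension $n$, and has semi-stable reduction outside $\CC$. At a point of $\CC$, its complete local ring is isomorphic, for some $\nu$, to
\[
\Ob[[y,w,x_1,\dots,x_{n-r}]]/(\varpi-\Phi_\nu)\quad\text{or}\quad
\Ob[[y,w,x_1,\dots,x_{n-r}]]/(\varpi-x_1\Phi_\nu),
\]
and $\CC$ is defined by $y_1=\dots=y_m=0$.
\item The fiber of $\pi_2$ over each center point is isomorphic to the variety $\DL_{n,m}$ of \eqref{DL}, which is non-empty, projective and smooth of dimension $n-m$.
\item If $r\geq3$, the special fiber of $\tN r$ fails to have normal crossings at every point of $\CC$.
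\item The blow-up of $\tN r$ in $\CC$ is regular, and its special fiber is a tame divisor with normal crossings, with multiplicities in $\{1,q+1\}$. This blow-up is isomorphic to
\[
\tN1\times_{\CN_n^{[1]}}\CN_n^{[r,1]}.
\]
It is finite flat of degree $q+1$ over the parahoric RZ space $\CN_n^{[r,1]}$, \'etale outside the exceptional divisor and totally ramified along it.
\end{enumerate}
\end{theorem}

Since the even case is \cite[Prop.~3.5.2]{LRZ}, this settles the conjecture.

\begin{corollary}
The regularity assertion of \cite[Conj.~3.5.1]{LRZ} holds for all $n$ and $r$. The normal crossings assertion holds if and only if $r$ is even or $r=1$.
\end{corollary}

For $r=1$ we have $\Phi_1=y_1^{q+1}$ and $\DL_{n,1}=\mathbb P^{n-1}$, and we recover \cite[Thm.~16.6.1]{LRZ}. The first new case is $n=r=3$. Then $\CC$ is a disjoint sum of Fermat curves of degree $q+1$, and the equation at a point of $\CC$ is
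\[
\varpi=y_1(y_2^q+wy_1^q)\quad\text{or}\quad\varpi=y_1(y_1^q+wy_2^q).
\]
The special fiber is reduced and has two branches at such a point. One is smooth, and the other has multiplicity $q$ along the curve $\CC$.

The AT conjectures of type $(0,r)$ in \cite{LRZ} involve a second correspondence $\tM^{[r]}$. When $r$ is even and $2\le r\le n$, it is the union of a parahoric RZ space $\tM^{[r],+}$ and a closed formal subscheme $\tM^{[r],-}$. Whether the latter is regular is left open in \cite[\S3.10]{LRZ}. Both $\tM^{[r]}$ and $\tM^{[r],+}$ are Cartier divisors on $\CN_{n+1}^{[r,0]}$, and we denote their difference by $\cD_n^{[r]}$.

\begin{theorem}\label{mainM}
Let $r=2m$ be even, with $2\le r\le n$.
\begin{enumerate}
\item The formal scheme $\tM^{[r],-}$ is neither regular nor flat over $\Ob$. Its flat closure is $\cD_n^{[r]}$, which is regular of dimension $n$.
\item The special fiber of $\cD_n^{[r]}$ has normal crossings if and only if $r=2$. The blow-up of $\cD_n^{[r]}$ in a certain regular center of codimension $m$ in the special fiber is regular. Its special fiber is a tame divisor with normal crossings, with multiplicities in $\{1,q+1,q^2-1\}$.
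\end{enumerate}
\end{theorem}

The complete local rings of $\cD_n^{[r]}$ are given in Proposition \ref{twostep}.

Both theorems come from Theorem \ref{equation}, which compares the special divisors attached to two consecutive members of the universal isogeny chain, at any parahoric level. Suppose that the smaller divisor has the equation $\xi$. Then, in the essential case, the larger one has the equation
\[
t\,\xi-h\,\xi^{q^2},
\]
where $t$ defines a branch of the special fiber and $h$ belongs to a short list of normal forms. At self-dual level this reads as follows.

\begin{theorem}\label{selfdual}
Let $u$ be a non-zero special quasi-homomorphism, let $z\in\CZ(u)(\kb)$, and let $f$ be an equation of $\CZ(u)$ in the complete local ring $R$ of $\CN_{n+1}$ at $z$.
\begin{enumerate}
\item There is an isomorphism $R\simeq\Ob[[y_1,\dots,y_n]]$ such that $\CZ(\varpi u)$ has the equation $\varpi f-hf^{q^2}$, where $h=y_1^{q+1}+\dots+y_n^{q+1}$ if $z$ is superspecial, and $h=y_1$ otherwise.
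\item If $u$ has length $\varpi$ and $z$ is a center point, then
\[
R/(f)\simeq\Ob[[y_1,\dots,y_n]]/(\varpi-y_1^{q+1}-\dots-y_n^{q+1}).
\]
\end{enumerate}
\end{theorem}

We now turn to arithmetic transfer. The graph version of the AT conjecture of type $(r,0)$ is established in \cite[Thm.~1.0.2]{LRZ} under the hypothesis that $\tN r$ is regular. Theorem \ref{main} removes this hypothesis. We state the outcome in inhomogeneous form, with a test function for which no correction term is needed. The notation is explained in \S\ref{s:graph}; see also Remark \ref{constant}.

\begin{corollary}\label{graph}
Let $r$ be odd, with $1\le r\le n$. The function $\phi'=\mathbf 1_{L_0}+(q^n-1)\mathbf 1_{L_1}+\mathbf 1_{L_2}$ is a transfer of $(\mathbf 1_{K_{n+1}},0)$. If $\gamma\in S_{n+1}(F_0)_\rs$ matches $g\in\U(W_1)(F_0)_\rs$, then
\[
\bigl\langle\tN r,(1,g)\tN r\bigr\rangle_{\tN r\times\CN_{n+1}}\cdot\log q=-c_r\,\partial\!\Orb(\gamma,\phi').
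\]
\end{corollary}

We do not treat the AT conjectures of \cite{LRZ} on $\CN_n^{[r]}\times\CN_{n+1}$ and $\CN_n\times\CN_{n+1}^{[r]}$.

The earlier work closest to Theorem \ref{equation} is Terstiege's. In \cite[Thm.~0.2]{T1} he uses displays to compute the special fibers of special divisors on $\CN_3$ for $F_0=\mathbb Q_p$. The multiplicities $1+p^2+\dots+p^{2b}$ found there reflect the reduction modulo $p$ of Theorem \ref{selfdual}. The regularity of the difference divisors $\CZ(\varpi u)-\CZ(u)$ at self-dual level is due to Terstiege \cite{T2} and Zhu \cite{Zhu}, and Zhu also determines their smooth locus. Our Lemma \ref{first} is a Grothendieck--Messing argument of the kind used in \cite{Ho} and \cite{Zhu}. Decompositions of special divisors at almost self-dual level are studied by He, Zhang and Zhu \cite{HZZ}. The iteration in Lemma \ref{frob} is Zink's method for lifting homomorphisms of displays \cite{Zi}, and varieties of the shape of $\DL_{n,m}$ occur in \cite[App.~A]{LTXZZ}. The main new step is the exact determination of the term $h\xi^{q^2}$, which first-order deformation theory does not see.

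The paper has two parts. In Part 1, we state Theorem \ref{equation} in \S\ref{s:setup}, develop the necessary deformation theory in \S\ref{s:def}, and give the proof in \S\ref{s:proof}. In Part 2, \S\ref{s:diff} treats a class of difference divisors which contains both $\tN r$ and $\cD_n^{[r]}$. Theorem \ref{main} is proved in \S\ref{s:N}, Theorem \ref{mainM} in \S\ref{s:M}, and Corollary \ref{graph} in \S\ref{s:graph}.

\section{Notations}

We keep $p>2$, $F/F_0$, $\varpi$ and $q$ as above. We write $\breve F$ for the completed maximal unramified extension of $F$, and $\kb$ for its residue field. Heights, duals, Dieudonn\'e modules and displays are taken relative to $O_{F_0}$, and Dieudonn\'e theory is covariant.

As in \cite[\S3]{LRZ}, the formal scheme $\CN_n^{[r]}$ over $\Spf\Ob$ classifies formal $\varpi$-divisible $O_{F_0}$-modules $Y$ of height $2n$, equipped with an $O_F$-action of signature $(1,n-1)$, a compatible polarization $\lambda$ with $\ker\lambda\subset Y[\varpi]$ of order $q^{2r}$, and a framing by a fixed isoclinic object. Duals carry the conjugate $O_F$-action, so that $\lambda$ is $O_F$-linear. We write $\BE$, resp.~$\bE$, for the principally polarized object over $\kb$ of signature $(1,0)$, resp.~$(0,1)$, and $\overline\CE$ for the canonical lifting of $\bE$. The $O_F$-action induces $\mathbb Z/2$-gradings. The Dieudonn\'e module of $\bE$ has a basis $e,e'$ of degrees $0,1$, with
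\[
\F e'=\V e'=e,\qquad \F e=\V e=\varpi e'.
\]

Regularity, flatness and normal crossings are tested on complete local rings at $\kb$-points. A divisor with normal crossings may have multiplicities. We often use that two generators of a principal ideal in a local ring differ by a unit. We also use that units in our complete local rings have roots of every order prime to $p$.

\part{Local equations of special divisors}

\section{Special divisors at parahoric level}\label{s:setup}

\subsection{Rapoport--Zink spaces of parahoric level}
Let $n+1\geq r_1>\dots>r_c\geq0$ be integers of the same parity. Let $\CN=\CN_{n+1}^{[r_1,\dots,r_c]}$ be the RZ space of chains of $O_F$-linear isogenies $Y^{[r_1]}\to\dots\to Y^{[r_c]}$ which respect polarizations and framings, where $Y^{[r]}$ is a point of $\CN_{n+1}^{[r]}$. It is regular of dimension $n+1$, cf.~\cite{Go}, \cite[\S2]{Mu}. The composite of
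\[
Y^{[r_1]}\to\dots\to Y^{[r_c]}\xrightarrow{\lambda}(Y^{[r_c]})^\vee\to\dots\to(Y^{[r_1]})^\vee\xrightarrow{\varpi\lambda^{-1}}Y^{[r_1]}
\]
is $\varpi$. Omitting isomorphisms and repeating periodically, we obtain a chain of isogenies
\[
\alpha_i\colon X_{i-1}\to X_i\qquad(i\in\mathbb Z)
\]
of some period $d$, in which any $d$ consecutive arrows compose to $\varpi$. All $X_i$ have signature $(1,n)$, and $\alpha_i$ has degree $q^{2m_i}$ with $m_i\geq1$. For each $i$ there is an index $i^*$, unique modulo $d$, such that $\alpha_{i^*}$ is the dual of $\alpha_i$ up to sign. Thus $X_{i^*}=X_{i-1}^\vee$ and $m_{i^*}=m_i$.

Let $\BV$ be the space of $O_F$-linear quasi-homomorphisms from $\bE$ to the framing object of $X_0$. A non-zero $u\in\BV$ defines quasi-homomorphisms $u_i$ from $\overline\CE$ to $X_i$, with $u_i=\alpha_iu_{i-1}$. Let $\CZ_i(u)\subset\CN$ be the locus where $u_i$ is a homomorphism. Then $\CZ_{i-1}(u)\subset\CZ_i(u)$ and $\CZ_{i+d}(u)=\CZ_i(\varpi u)$. These are the pull-backs of the $\CZ$- and $\CY$-divisors of \cite{KR}, \cite{Cho}; see also \cite{CHLZ}.

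\subsection{Local coordinates}
Fix $z\in\CN(\kb)$, with complete local ring $(R,\fm)$. Let $A_i\oplus A_i'$ be the graded Dieudonn\'e module of $X_i$ at $z$. We use the $\alpha_i$ to place all these modules in one isocrystal. Then $A_{i-1}\subset A_i$ has colength $m_i$, we have $A_{i-d}=\varpi A_i$, and $\V A_i'\subset A_i$ has colength one. The operator $\tau=\V^{-1}\F$ is isoclinic of slope zero.

Let $H_i\oplus H_i'$ be the value on $R$ of the Dieudonn\'e crystal of $X_i$. The Hodge filtration $\Fil\,H_i$ is the kernel of a surjective linear form $\ell_i\colon H_i\to R$. We choose the $\ell_i$ periodically and define $t_i\in R$ by
\[
\ell_i\circ\alpha_i=t_i\,\ell_{i-1},\qquad\text{so that}\quad t_1\cdots t_d=\varpi.
\]
The module $H'_{i-1}$ is dual to $H_{i^*}$, and the line $\Fil\,H'_{i-1}$ is generated by $\ell_{i^*}$.

The crystal property identifies $H_i/\fm^2H_i$ with $A_i\otimes R/\fm^2$, and likewise in degree one, compatibly with the $\alpha_i$ and with duality. We call an element \emph{constant to first order} if its class modulo $\fm^2$ comes from $A_i$, resp.~$A_i'$.

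A \emph{splitting} is a family of submodules $G_j\subset A_j$, each spanned by a lift of a basis of $A_j/A_{j-1}$, with $G_{j-d}=\varpi G_j$. Then $A_i=\bigoplus_{i-d<j\le i}G_j$. By lifting bases of the $G_j$ to $H_j$, we obtain an isomorphism of periodic chains $H_\bullet\simeq A_\bullet\otimes R$ which extends the identification modulo $\fm^2$. We fix such an isomorphism. For any splitting,
\begin{equation}\label{restr}
\ell_i|_{G_j}=t_it_{i-1}\cdots t_{j+1}\cdot\ell_j|_{G_j}\qquad(i-d<j\le i).
\end{equation}

\begin{definition}
Let $\mathfrak t$ be the ideal generated by $\fm^2$ and by those $t_i$ which lie in $\fm$. Elements $x_1,\dots,x_s\in\fm$ are \emph{$j$-coordinates} if there are $g_1,\dots,g_s\in A_j$, linearly independent in $A_j/A_{j-1}$, such that $x_l\equiv\ell_j(g_l)\bmod\mathfrak t$ for all $l$.
\end{definition}

This property is preserved by invertible $R$-linear substitutions and by adding elements of $\mathfrak t$.

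\begin{lemma}\label{coord}
For each $j\in\mathbb Z/d$, let a possibly empty family of $j$-coordinates be given. These families, together with those of $t_1,\dots,t_d$ which lie in $\fm$, form part of a regular system of parameters of $R$.
\end{lemma}

\begin{proof}
Choose a splitting such that the given vectors $g_l$ belong to bases of the $G_j$. Let $M$ be the local model, which classifies periodic chains of hyperplanes in $A_\bullet$. By Grothendieck--Messing theory, the chain $\Fil\,H_\bullet$ identifies $R$ with a complete local ring of $M$, cf.~\cite[Prop.~3.33]{RZ}, \cite[\S2]{Mu}. Let $\widetilde M\to M$ be the $\mathbb G_m^d$-torsor of equations $(\ell_j)$ for these hyperplanes. By \eqref{restr}, the functions $t_j$ and $\ell_j|_{G_j}$ identify $\widetilde M$ with an open subscheme of
\[
\Spec\Ob[t_1,\dots,t_d]/(t_1\cdots t_d-\varpi)\times\mathbb A^{m_1}\times\dots\times\mathbb A^{m_d}.
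\]
On $\widetilde M$, the non-units among the $t_j$ and $\ell_j(g_l)$ are therefore part of a regular system of parameters. Up to units, they are the pull-backs of the corresponding elements of $R$. Hence the latter are linearly independent in $\fm/\fm^2$.
\end{proof}

\subsection{The local equation}
We shall see in \S\ref{ss:GM} that the ideal of each $\CZ_j(u)$ in $R$ is principal. Fix $i$ with $z\in\CZ_i(u)$, and put $t=t_i$ and $m=m_i$. Let $f$ be an equation of $\CZ_i(u)$ and $\xi$ an equation of $\CZ_{i-1}(u)$, where we take $\xi=1$ if $z\notin\CZ_{i-1}(u)$. Put $a=u(e)\in A_i$. Since $e=\V e'$, we have $z\in\CZ_j(u)$ if and only if $a\in\V A_j'$.

Let $\check\alpha=\varpi\alpha_i^{-1}\colon X_i\to X_{i-1}$. Over $\CZ_i(u)$ we have the homomorphism
\[
v=\check\alpha u_i=\varpi u_{i-1}\colon\overline\CE\to X_{i-1}.
\]

\begin{theorem}\label{equation}
In this situation the following assertions hold.
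\begin{enumerate}
\item If $a\notin A_{i-1}$, then $\xi=1$ and $f$ is an $i$-coordinate.
\item If $a\in A_{i-1}$ and $t\mid\xi$, then $(f)=(t\xi)$.
\item If $a\in A_{i-1}$ and $t\nmid\xi$, then
\[
(f)=\bigl(t\xi-h\xi^{q^2}\bigr),
\]
where $h\in R$ has the following form.
\begin{enumerate}
\item[(a)] If $\tau A_{i-1}\ne A_{i-1}$, then $\xi\in\fm$, and $h$ is a unit or an $i$-coordinate.
\item[(b)] If $\tau A_{i-1}=A_{i-1}$ and $i^*\not\equiv i\bmod d$, then $h$ is a unit times $y_\nu^q+\sum_{j\ne\nu}w_jy_j^q$, with $\nu\le\min(2,m)$. Here $y_1=t_{i^*}$ lies in $\fm$, the elements $y_2,\dots,y_m$ are $i^*$-coordinates, and the $m-1$ elements $w_j$ are $i$-coordinates.
\item[(c)] If $\tau A_{i-1}=A_{i-1}$ and $i^*\equiv i\bmod d$, then $h=y_2^{q+1}+\dots+y_m^{q+1}$, where $y_2,\dots,y_m$ are $i$-coordinates.
\end{enumerate}
\item The ideal of $R/(f/\xi)$ generated by the entries of $\Lie(v)$ equals $(\xi^q)$ in cases \textup{(i)} and \textup{(a)}. It equals $\xi^q\fy$ in cases \textup{(b)} and \textup{(c)}, where $\fy$ is generated by the $y_j$ that occur in $h$.
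\end{enumerate}
\end{theorem}

\section{Deformation theory}\label{s:def}

We use Zink's theory of displays \cite{Zi} in the relative form of \cite{ACZ}. Formal $\varpi$-divisible $O_{F_0}$-modules are equivalent to nilpotent displays, and these have Dieudonn\'e crystals. A homomorphism lifts along a nilpotent thickening with $O_{F_0}$-divided powers if and only if the induced map of crystals respects the Hodge filtrations. For complete local rings we apply these results to the artinian quotients and pass to the limit.

\subsection{Grothendieck--Messing theory}\label{ss:GM}
As $q\geq3$, an ideal of cube zero carries the trivial $O_{F_0}$-divided powers. Suppose that $u_j$ is a homomorphism over $R/J$, for some ideal $J\subset\fm$. We then obtain an element $u_j(e)\in H_j/J^3H_j$. The Hodge filtration of $\overline\CE$ is generated by $e$, so
\begin{equation}\label{GM}
\text{the ideal of $\CZ_j(u)$ in $R/J^3$ is generated by $\ell_j(u_j(e))$.}
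\end{equation}
Taking for $J$ the ideal of $\CZ_j(u)$, we see from Nakayama's lemma that this ideal is principal.

\begin{lemma}\label{first}
Parts \textup{(i)} and \textup{(ii)} of Theorem \ref{equation} hold. In case \textup{(iii)}, we have $t\in\fm$ and $f=\xi\eta$, where $\eta$ is congruent modulo $\fm^2$ to a unit times $t$.
\end{lemma}

\begin{proof}
By \eqref{GM} for $J=\fm$, the element $f$ is a unit times $\ell_i(a)$ modulo $\fm^2$. This gives (i). If $a\in A_{i-1}$ and $\xi=1$, then $\ell_{i-1}(a)$ is a unit and $\ell_i(a)=t\,\ell_{i-1}(a)$. Hence $t\in\fm$, we are in case (iii), and the assertion holds.

Now let $\xi\in\fm$ and write $f=\xi\eta$. We may assume $\xi\ne0$. Apply \eqref{GM} with $J=(\xi)$, for $j=i-1$ and $j=i$. Since $u_i(e)=\alpha_iu_{i-1}(e)$, we get $(f,\xi^3)=(t\xi,\xi^3)$. As $R$ is a domain, $\eta$ is a unit times $t$ modulo $\xi^2$. If $t\mid\xi$, then $\xi^2\in t\fm$, so that $\eta$ is a unit times $t$. If $t\nmid\xi$, then $t\in\fm$, and the assertion follows from $\xi^2\in\fm^2$.
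\end{proof}

\subsection{Displays in characteristic $p$}
From here to the end of \S\ref{ss:end} we are in case (iii) of Theorem \ref{equation}. Put $S=R/(t)$, with maximal ideal $\fn$. This is a regular local $\kb$-algebra in which $\xi\neq0$. In this subsection and in \S\ref{ss:h}, all modules are tensored with $S$.

Let $(P,Q,\F,\F_1)$ be the display of $X_j$ over $S$. Here $P=P_0\oplus P_1$ is free over the ring $W(S)$ of relative Witt vectors. Its reduction along $W(S)\to S$ is $H_j\oplus H_j'$, and $Q$ is the preimage of the Hodge filtration. The Frobenius-linear maps $\F\colon P\to P$ and $\F_1\colon Q\to P$ have degree one. We have $\varpi P\subset Q$ and $\F_1(\varpi x)=\F x$. The Frobenius of $W(S)$ raises each component to the $q$-th power. Hence, for every ideal $J\subset S$,
\begin{equation}\label{est}
\F\bigl(W(J)P\bigr)\subset W(J^q)P,\qquad\F_1\bigl(Q\cap W(J)P\bigr)\subset W(J)P.
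\end{equation}
The second inclusion expresses the compatibility of $\F_1$ with base change to $S/J$.

The map $\F$ induces a $q$-linear endomorphism of $H_j\oplus H_j'$ which kills $\Fil$. At the closed point its kernel is exactly $\Fil$. The identification modulo $\fn^2$ given by the crystal commutes with $\F$, and $q$-th powers in $S/\fn^2$ lie in $\kb$. Therefore
\begin{equation}\label{const}
\text{every element of the form $\F x$ is constant to first order.}
\end{equation}

Put $\Theta=\F\circ\F_1\colon Q_0\to P_0$. In the display of $\overline\CE_S=\bE_S$ we have $\F_1e=e'$ and $\F e'=e$. So evaluation at $e$ identifies the $O_F$-linear homomorphisms $\bE\to X_j$ with the fixed points of $\Theta$ in $Q_0$. The same holds over any quotient of $S$.

\begin{lemma}\label{frob}
Suppose that $z\in\CZ_j(u)$, and let $I\subset\fn$ be the ideal of $\CZ_j(u)$ in $S$.
\begin{enumerate}
\item If $x\in Q_0$ lifts the fixed point $u_j(e)$ over $S/I$, then $I=(\ell_j(\Theta x))$.
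\item If $x'\in H_j'$ lifts $u_j(e')\in H_j'/IH_j'$, then $I=(\ell_j(\F x'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Theta x-x\in W(I)P$, and so $\ell_j(\Theta x)\in I$. Put $I_1=(\ell_j(\Theta x))+\fn I$. Over $S/I_1$, the element $\Theta x$ lies in $Q_0$, and $\Theta(\Theta x-x)=0$ by \eqref{est}. Thus $\Theta x$ is a fixed point over $S/I_1$ which lifts $u_j(e)$. Hence $I=I_1$, and (i) follows from Nakayama's lemma. This also proves (ii) when $x'$ is the class of $\F_1x$. Another choice of $x'$ changes $\ell_j(\F x')$ by an element of $I^q\subset\fn I$.
\end{proof}

Let $K\oplus K'$ be the kernel of $\alpha_i$ on $H_{i-1}\oplus H'_{i-1}$. By the trivialization of the chain and by duality, $K$ and $K'$ are direct summands of rank $m$. Moreover, $\check\alpha$ maps the cokernel of $\alpha_i$ isomorphically onto $K\oplus K'$. Since $t=0$ in $S$, there is a unique linear form
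\[
\mu\colon K\to S\quad\text{with}\quad\mu\circ\check\alpha=\ell_i,
\]
and it is surjective. Note that $\F K'\subset K$.

\begin{lemma}\label{kappa}
There exist $\kappa\in K'$ and $x_0\in A_{i-1}\smallsetminus\V A'_{i-1}$ such that
\[
v(e')\equiv\xi^q\kappa\bmod f,\qquad\kappa\equiv\F x_0\bmod\fn^2.
\]
In particular, $\kappa$ is constant to first order and does not vanish at $z$.
\end{lemma}

\begin{proof}
Note first that $v(e')=\check\alpha u_i(e')$ lies in $K'/fK'$. Suppose that $\xi=1$. Then $fS\subset\fn^2$ by Lemma \ref{first}. So $v$ is defined over $S/\fn^2$, where $v(e')$ is the constant element $\varpi u(e')=\F a$. We take $x_0=a$, and for $\kappa$ any lift of $v(e')$ to $K'$.

Now suppose that $\xi\in\fm$, and work in the display of $X_{i-1}$. Let $x\in Q_0$ lift the fixed point $u_{i-1}(e)$ over $S/(\xi)$, and put $b=\Theta x-x\in W(\xi S)P_0$. By Lemma \ref{frob}~(i), the class of $b$ in $H_{i-1}$ is congruent modulo $\Fil$ to $\xi x_1$, for some $x_1$ with $\ell_{i-1}(x_1)\in S^\times$. Hence the class of $\F b$ in $H'_{i-1}$ is $\xi^q\F x_1$.

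Pass to $\bar S=S/(f)$. There $v(e)$ is a fixed point of $\Theta$, and $c=v(e)-\varpi x$ lies in $Q_0\cap W(\xi\bar S)P$. We have $\Theta c=c-\varpi b$. For $c'=\F_1c$ this reads $\F c'=c-\varpi b$. In particular $\F c'\in Q$, and applying $\F_1$ gives
\[
c'=\F_1(\F c')+\F b.
\]
Both $c'$ and $b$ lie in $W(\xi\bar S)P$. By \eqref{est}, the right side then lies in $W(\xi^q\bar S)P$, and hence so does $c'$. A second application of \eqref{est} gives
\[
c'\equiv\F b\bmod W(\xi^{q^2}\bar S)P.
\]
Now $v(e')=\F_1v(e)=c'+\varpi\F_1x$. Reducing to $H'_{i-1}$, we find
\[
v(e')\equiv\xi^q\F x_1+\xi^{q^2}x_2\bmod f\qquad\text{for some }x_2\in H'_{i-1}.
\]
Since $t=0$, we have $\alpha_ix_1\in\Fil$, and so $\F x_1\in K'$. After applying a projection onto $K'$, we may assume that $x_2\in K'$. Then $\kappa=\F x_1+\xi^{q^2-q}x_2$ has the required properties, with $x_0$ any lift of the value of $x_1$ at $z$.
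\end{proof}

\begin{corollary}\label{modt}
Put $h_0=\mu(\F\kappa)\in S$. Then $fS=\xi^{q^2}h_0S$ and $\eta S=\xi^{q^2-1}h_0S$.
\end{corollary}

\begin{proof}
Since $K'\cap fH'_{i-1}=fK'=\check\alpha(fH_i')$, there is a lift $x'\in H_i'$ of $u_i(e')$ with $\check\alpha x'=\xi^q\kappa$. By Lemma \ref{frob}~(ii), the ideal $fS$ is generated by $\ell_i(\F x')=\mu(\F\check\alpha x')=\xi^{q^2}h_0$. We may cancel $\xi$ in the domain $S$.
\end{proof}

\section{Proofs of Theorems \ref{equation} and \ref{selfdual}}\label{s:proof}

\subsection{The normal form of $h_0$}\label{ss:h}
Since $t\in\mathfrak t$, the notion of $j$-coordinates makes sense for elements of $S$. An element of $K$ which is constant to first order is congruent modulo $\fn^2K$ to $\check\alpha(g)$ for some $g\in A_i$. This has the following consequence.
\begin{itemize}
\item[$(*)$] Let $b_1,\dots,b_s\in K$ be constant to first order and linearly independent at $z$. If all $\mu(b_j)$ lie in $\fn$, then they are $i$-coordinates.
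\end{itemize}

The element $\F\kappa$ vanishes at $z$ if and only if $\F x_0\in\V A_{i-1}$, that is, $\tau x_0\in A_{i-1}$. We have $A_{i-1}=\V A'_{i-1}+\Ob x_0$ and $\tau\V A'_{i-1}=\F A'_{i-1}\subset A_{i-1}$. Since $\tau$ has slope zero, we conclude that
\[
\F\kappa\text{ vanishes at }z\iff\tau A_{i-1}=A_{i-1}.
\]
If $\xi=1$, then $x_0=a$ is fixed by $\tau$, so these conditions hold.

\smallskip\noindent\emph{Case} (a). We have just seen that $\xi\in\fm$ and that $\F\kappa$ is non-zero at $z$. By \eqref{const} and $(*)$, the element $h_0$ is a unit or an $i$-coordinate.

\smallskip
In the two remaining cases, $\kappa$ generates $\Fil\,H'_{i-1}$ at $z$. We regard elements of $H'_{i-1}$ as linear forms on $H_{i^*}$. Choose a splitting and write
\[
A_{i^*}=G_{i^*}\oplus G,\qquad G=\textstyle\bigoplus_{i^*-d<j<i^*}G_j.
\]
Then $K'$ consists of the forms that vanish on $\alpha_{i^*}H_{i^*-1}=G\otimes S$. At $z$, the form $\ell_{i^*}$ is proportional to $\kappa\in K'$. Hence $y_1:=t_{i^*}$ lies in $\fn$.

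Choose a basis $g_1,\dots,g_m$ of $G_{i^*}$ with $\ell_{i^*}(g_j)\in\fn$ for $j\geq2$. Then $\ell_{i^*}(g_1)$ and $\kappa(g_1)$ are units; let $\epsilon=\ell_{i^*}(g_1)/\kappa(g_1)$. As $\kappa$ is constant to first order, we have $\kappa(g_j)\in\fn^2$ for $j\geq2$. Therefore the elements
\[
y_j=(\ell_{i^*}-\epsilon\kappa)(g_j)\qquad(2\le j\le m)
\]
are $i^*$-coordinates. For $j\geq2$, let $\theta_j\in K'$ be the form with $\theta_j(g_l)=\delta_{jl}$. Let $\theta_1$ be the form which vanishes on $G_{i^*}$ and agrees with $\ell_{i^*-1}$ on $G$. Then
\begin{equation}\label{expand}
\ell_{i^*}-\epsilon\kappa=\sum_{j=1}^my_j\theta_j,\qquad\text{and so}\qquad-\epsilon^q\,\F\kappa=\sum_{j=1}^my_j^q\,\F\theta_j,
\end{equation}
because $\F$ kills the generator $\ell_{i^*}$ of $\Fil\,H'_{i-1}$.

\smallskip\noindent\emph{Case} (b). By \eqref{restr}, the restriction of $\ell_{i^*-1}$ to $G_{i^*-d}$ is divisible by each $t_j$ with $j\not\equiv i^*$. In particular it is divisible by $t$, so it vanishes over $S$. Since $\ell_{i^*-1}$ is surjective and $A_{i^*-1}=G_{i^*-d}\oplus G$, the form $\theta_1$ is non-zero at $z$. Thus $\theta_1,\dots,\theta_m$ are linearly independent modulo $\Fil$ at $z$, and $\F\theta_1,\dots,\F\theta_m$ are linearly independent at $z$.

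The elements $\F\kappa,\F\theta_2,\dots,\F\theta_m$ lie in the direct summand $K$, and $y_1\ne0$ in the domain $S$. By \eqref{expand}, also $\F\theta_1\in K$. So the $\F\theta_j$ form a basis of $K$, and
\[
-\epsilon^qh_0=\sum_{j=1}^m\mu(\F\theta_j)\,y_j^q.
\]
At least one coefficient is a unit. If this happens for some $j\geq2$, we renumber so that it happens for $j=2$, and put $\nu=2$. Otherwise we put $\nu=1$. For $j\neq\nu$, write
\[
\mu(\F\theta_j)/\mu(\F\theta_\nu)=c_j^q+w_j,\qquad c_j\in\kb,\ w_j\in\fn.
\]
Applying $(*)$ to the elements $\F(\theta_j-c_j\theta_\nu)$, we see that the $w_j$ are $i$-coordinates. If $\nu=1$, all $c_j$ vanish. If $\nu=2$, we replace $y_2$ by $y_2+\sum_{j\ne2}c_jy_j$. Since $y_1\in\mathfrak t$, the elements $y_2,\dots,y_m$ remain $i^*$-coordinates. In both cases, $h_0$ is now a unit times $y_\nu^q+\sum_{j\ne\nu}w_jy_j^q$.

\smallskip\noindent\emph{Case} (c). We may take $i^*=i$, so that $X_i=X_{i-1}^\vee$ and $y_1=0$ in $S$. Put $\fy=(y_2,\dots,y_m)$. Then
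\[
-\epsilon^qh_0=\sum_{j=2}^mw_jy_j^q,\qquad w_j=\mu(\F\theta_j).
\]
We claim that $w_j\in\fy$. Write $\theta_j=\check\alpha x$ with $x\in H_i'$. Then $w_j=\ell_i(\F x)\equiv\epsilon\kappa(\F x)\bmod\fy$, by \eqref{expand}.

Over $S/(f)$, consider the dual homomorphism $v^\vee\colon X_i\to\bE^\vee\simeq\bE$. Up to units, it is given on $H_i$ by the form $v(e')=\xi^q\kappa$, and on $H_i'$ by the form $v(e)=\xi^{q^2}\F\kappa$. The second form takes values in $\xi^{q^2}\fy$, by \eqref{expand}. Moreover $f\in\xi^{q^2}\fy$, by Corollary \ref{modt}. The identity $v^\vee(\F x)=\F(v^\vee x)$ therefore gives $\xi^q\kappa(\F x)\in\xi^{q^2}\fy$ in $S$. Cancelling $\xi^q$ proves the claim.

The elements $\F\theta_2,\dots,\F\theta_m$ are linearly independent at $z$. By $(*)$, the $w_j$ are $i$-coordinates, and hence are linearly independent in $\fn/\fn^2$. So $w={}^tB\,y$ for some $B\in\GL_{m-1}(S)$, and $-\epsilon^qh_0={}^ty\,B\,y^{(q)}$. By Lang's theorem, the self-map $T\mapsto{}^tT\,T^{(q)}$ of $\GL_{m-1,\kb}$ is \'etale and surjective. Since $S$ is strictly henselian, we have $B={}^tT\,T^{(q)}$ for some $T\in\GL_{m-1}(S)$. After replacing $y$ by $Ty$, the element $h_0$ is a unit times $y_2^{q+1}+\dots+y_m^{q+1}$.

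\subsection{End of the proof of Theorem \ref{equation}}\label{ss:end}
Lift the coordinates just found to $R$, taking $y_1=t_{i^*}$ in case (b). Let $h_1\in R$ be given by the normal form in cases (b) and (c), and let it be any lift of $h_0$ in case (a). By Corollary \ref{modt},
\[
\eta=\epsilon_1t-\epsilon_2h_1\xi^{q^2-1}\qquad\text{with }\epsilon_1\in R,\ \epsilon_2\in R^\times.
\]
In all three cases the last term lies in $\fm^2$. By Lemma \ref{first}, the element $\epsilon_1$ is a unit. This proves (iii), with $h=\epsilon_1^{-1}\epsilon_2h_1$. In case (c) we absorb the unit by rescaling the $y_j$.

It remains to prove (iv). The ideal in question is generated by the coordinates of $v(e')$ in $H'_{i-1}/\Fil$. In case (i), we have $\F v(e')=\varpi a\notin\varpi A_{i-1}$ at $z$, so it is the unit ideal. In case (iii), we have $t=h\xi^{q^2-1}$ in $R/(\eta)$. By Lemma \ref{kappa}, over this ring
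\[
v(e')=\xi^q\bigl(\tilde\kappa+h\xi^{q^2-q-1}x\bigr),
\]
where $\tilde\kappa$ lifts $\kappa$ and $x\in H'_{i-1}$. In case (a), the bracket does not lie in $\Fil$ at $z$. In cases (b) and (c), both $h$ and $t$ lie in the image of $\fm\fy$. By \eqref{expand} and the independence of the $\theta_j$ modulo $\Fil$, the coordinates of the bracket generate $\fy$ modulo $\fm\fy$. (The substitutions made in \S\ref{ss:h} do not change $\fy$.) We conclude by Nakayama's lemma.\qed

\subsection{Proof of Theorem \ref{selfdual}}
For $\CN=\CN_{n+1}$ we have $d=1$, $t=\varpi$, $m=n+1$ and $\CZ_0(u)=\CZ(u)$. The point $z$ is superspecial if and only if $\tau A_0=A_0$.

For (i), take $i=1$. Since $\CZ(u)$ is flat over $\Ob$ by \cite[Prop.~3.5]{KR}, we are in case (a) or (c). In case (a), the value of $h_0$ at $z$ is $\ell_0(\F^2x_0)$. If it were non-zero, then $\F^2$ would induce a bijection of $A_0/\V A_0'$. This is impossible, because $\F$ is topologically nilpotent. So $h$ is a coordinate, and (i) follows from Lemma \ref{coord}.

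For (ii), take $i=0$. As $u/\varpi$ has non-integral length, $\CZ_{-1}(u)$ is empty, and we are in case (i) or (c). In case (i), the divisor $\CZ(u)$ is formally smooth at $z$. In case (c), it has the stated local ring and is not formally smooth at $z$. By \cite[Lem.~15.1.1]{LRZ}, the center points are exactly the non-smooth points of $\CZ(u)$. This proves (ii).\qed

\medskip
In case (c) of the last argument, $\fy$ is the maximal ideal of the local ring of $\CZ(u)$. So Theorem \ref{equation}~(iv) also gives the following statement.

\begin{corollary}\label{center}
Let $u$ have length $\varpi$. The vanishing locus of $\Lie(u)$ on $\CZ(u)$ is the reduced scheme $\CZ(u)^\cent$.\qed
\end{corollary}

\part{The geometry of the linking spaces}

\section{Difference divisors}\label{s:diff}

\subsection{Local structure and resolution}
In this section we assume that $d\le3$ and $i^*\not\equiv i\bmod d$. We also assume that, at each of its points, $\CZ_{i-1}(u)$ is defined by a $j$-coordinate with $j\not\equiv i,i^*$. This holds in particular if $\CZ_{i-1}(u)$ is empty. Put $m=m_i$ and
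\[
\cD=\CZ_i(u)-\CZ_{i-1}(u).
\]
Let $\mathcal I\subset\mathcal O_\cD$ be the ideal of $\cD\cap\CZ_{i-1}(u)$, and let $\mathcal J\subset\mathcal O_\cD$ be the ideal of the vanishing locus of $\Lie(v)$. Let $\CC\subset\cD$ be defined by the ideal quotient $(\mathcal J:\mathcal I^q)$.

\begin{proposition}\label{twostep}
The formal scheme $\cD$ is regular of dimension $n$ and flat over $\Ob$.
\begin{enumerate}
\item In the complete local ring of $\cD$ at a point $z$, we have
\[
\varpi=\begin{cases}\xi^{q^2-1}\,x_1\cdots x_c&\text{if }z\notin\CC\quad(0\le c\le3),\\
\xi^{q^2-1}\,x_1\cdots x_c\,\Phi_\nu(y,w)&\text{if }z\in\CC\quad(0\le c\le1).\end{cases}
\]
Here $\xi$ generates $\mathcal I$, and $\xi=1$ if $z\notin\CZ_{i-1}(u)$. The variables that occur, including $\xi$ if $\xi\ne1$, are part of a regular system of parameters. In the second case, $\CC$ is defined by $y_1=\dots=y_m=0$.
\item If $m\geq2$, the special fiber of $\cD$ does not have normal crossings at any point of $\CC$.
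\item The blow-up of $\cD$ in $\CC$ is regular. Its special fiber is a tame divisor with normal crossings. The multiplicity is $q+1$ along the exceptional divisor, $q^2-1$ along the preimage of $\CZ_{i-1}(u)$, and $1$ along all other branches.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We apply Theorem \ref{equation} at $z$. In case (ii) of that theorem, our assumption and Lemma \ref{coord} force $t$ to be a unit, so that $z\notin\cD$. Case (c) does not occur. By part (iv) of the theorem, $z$ lies in $\CC$ exactly in case (b), and then $\CC$ is defined by $\fy$.

In case (i), the divisor $\cD$ is defined by an $i$-coordinate. By Lemma \ref{coord}, the non-unit factors of $\varpi=t_1\cdots t_d$ remain part of a regular system of parameters on $\cD$.

In cases (a) and (b), the divisor $\cD$ is defined by $t=h\xi^{q^2-1}$, where the right side lies in $\fm^2$. Hence $\cD$ is regular, with cotangent space $\fm/(\fm^2,t)$, and on $\cD$ we have
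\[
\varpi=\xi^{q^2-1}\,h\prod_{j\in\mathbb Z/d,\ j\ne i}t_j.
\]
Up to a unit, the assertion now follows from the normal form of $h$ and Lemma \ref{coord}. The unit is absorbed by rescaling $x_1$ in case (i), rescaling $\xi$ in case (a), and rescaling all $y_j$ simultaneously in case (b).

(ii) Complete the variables in (i) to a regular system of parameters $T_1,\dots,T_n$, and write the relation in (i) as $\varpi=\Psi(T)$. Let $\hat O$ be the complete local ring. Then
\begin{equation}\label{present}
\Ob[[T_1,\dots,T_n]]/(\varpi-\Psi)\xrightarrow{\ \sim\ }\hat O,
\end{equation}
because this is a surjection of regular local rings of the same dimension. Put $h_1=y_\nu^q+\sum_{j\ne\nu}w_jy_j^q$. Since $h_1$ divides $\Psi$, we have $\hat O/(h_1)=\kb[[T]]/(h_1)$. This ring is reduced. Indeed, choose $j\neq\nu$. A repeated prime factor of $h_1$ in $\kb[[T]]$ would divide $\partial h_1/\partial w_j=y_j^q$, but $y_j$ does not divide $h_1$.

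Suppose that the special fiber has normal crossings at $z$. Then $h_1$, which divides $\varpi$, is a unit times a monomial in some regular system of parameters of $\hat O$. Its initial form is $y_\nu^q$, so $h_1$ is a unit times the $q$-th power of a single parameter. This contradicts the reducedness of $\hat O/(h_1)$.

(iii) The blow-up is regular because $\cD$ and $\CC$ are. Consider a point of it above $z\in\CC$. There we have $y_j=s\bar y_j$, where $s$ defines the exceptional divisor and $\bar y_l=1$ for some $l$. Let $c_j\in\Ob$ lift the value of $\bar y_j$ at this point. A regular system of parameters consists of $s$, the $\bar y_j-c_j$ for $j\ne l$, and the parameters $T$ other than the $y_j$. We have
\[
\Phi_\nu=s^{q+1}\,\bar y_1\,\bar h,\qquad\bar h=\bar y_\nu^q+\sum_{j\ne\nu}w_j\bar y_j^q.
\]
If $\bar y_\nu$ is a unit, so is $\bar h$. Otherwise $l\ne\nu$, and the linear part of $\bar h$ is $\sum_{j\ne\nu}c_j^qw_j$, in which $w_l$ has a unit coefficient. Then $\bar h$ can replace $w_l$ in the system of parameters. Finally, $\bar y_1$ is either a unit or, taking $c_1=0$, one of the parameters. Together with (i), this proves (iii).
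\end{proof}

\section{The space $\tN r$}\label{s:N}

\subsection{Singularities}
Let $r=2m-1$, and let $\CN=\CN_{n+1}^{[r+1,0]}$, with universal isogeny $\alpha\colon Y'\to X$. We number the chain so that $\alpha_0=\alpha$ and $\alpha_1=\beta:=\alpha^\vee\lambda_X$:
\begin{equation}\label{chain}
X_{-1}=Y'\xrightarrow{\ \alpha\ }X_0=X\xrightarrow{\ \beta\ }X_1=Y'^\vee.
\end{equation}
The period is $d=3$ if $r<n$, and $d=2$ if $r=n$. We have $1^*=0$ and $m_1=m$.

The framing object of $Y'$ is $\mathbb Y\times\bE$, with the polarization $\lambda_{\mathbb Y}\times\varpi\lambda_{\bE}$, and $u$ is the restriction of the framing isogeny to $\bE$. By definition, $\tN r\subset\CN$ is the locus where this decomposition lifts to $Y'=Y\times\overline\CE$. Now $\varpi^{-1}\beta u$ is the inclusion of the second factor of $\mathbb Y^\vee\times\bE^\vee$. Where it lifts, so do its dual, which is the projection $Y'\to\overline\CE$, and its composite with $\varpi\lambda^{-1}$, which is the inclusion $\overline\CE\to Y'$. Hence
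\[
\tN r=\CZ_1(u/\varpi).
\]
This is the exceptional isomorphism of \cite{Cho}, \cite{ZZ}. Moreover, $\CZ_0(u/\varpi)$ is empty.

Thus \S\ref{s:diff} applies to the vector $u/\varpi$ with $i=1$, and gives $\cD=\tN r$. The homomorphism $v$ is $u\colon\overline\CE\to X$. By Corollary \ref{center}, the subscheme $\CC$ of \S\ref{s:diff} is $\pi_2^{-1}(\CZ(u)^\cent)$. Proposition \ref{twostep} and \eqref{present} now give parts (i) and (iii) of Theorem \ref{main}, as well as the first sentence of part (iv).

\subsection{The fibers over the center points}
Equip $\kb^n$ with the form $\{x,y\}=\sum x_jy_j^q$. For a subspace $U$, or a subbundle over any $\kb$-scheme, put $U^\perp=\{x\mid\{x,U\}=0\}$. We define a closed subscheme of a product of two Grassmannians by
\begin{equation}\label{DL}
\DL_{n,m}=\bigl\{(U,U')\ \big|\ \operatorname{rk}U=m,\ \operatorname{rk}U'=n+1-m,\ \ U'^\perp\subset U\subset U',\ \ U^\perp\subset U'\bigr\}.
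\end{equation}
It is non-empty. Indeed, let $U_0$ be a totally isotropic $\mathbb F_{q^2}$-rational subspace of dimension $m-1$. Then we may take $U'=U_0^\perp$ and any $U$ between $U_0$ and $U_0^\perp$.

Over $\kb[\varepsilon]$, the bundles $U^\perp$ and $U'^\perp$ are constant. So a tangent vector at $(U,U')$ is a pair in
\[
\Hom(U/U'^\perp,\kb^n/U)\times\Hom(U'/U^\perp,\kb^n/U')
\]
whose two members have the same image in $\Hom(U/U'^\perp,\kb^n/U')$. The first factor surjects onto this last space. Hence every tangent space of $\DL_{n,m}$ has dimension $(n-m)+(m-1)-(m-1)=n-m$.

\begin{proof}[Proof of Theorem \ref{main}~\textup{(ii)}]
Let $C$ be the fiber over a center point. It is a proper $\kb$-scheme, and it is smooth of dimension $n-m$ by part (i). On $C$, the module $X$ is constant, and $t_0=t_1=0$ by Theorem \ref{equation}~(iii)(b).

Let $H\oplus H'$ be the reduction modulo $\varpi$ of the Dieudonn\'e module of $X$, with its pairing $\langle\,,\rangle$. By the proof of Theorem \ref{selfdual}~(ii), this Dieudonn\'e module is $\tau$-stable and $u(e')$ generates $\Fil\,H'$. Hence $\F H'=\V H'$ is the annihilator of $\Fil\,H'$, and $\{x,y\}=\langle x,\F y\rangle$ is a non-degenerate form on $H'/\Fil$. By Lang's theorem we may identify this space, with its form, with $\kb^n$.

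Put $\beta'=\varpi\alpha^{-1}\colon X\to Y'$. Since $t_1=0$, the map $\alpha$ kills $\Fil\,H'_{-1}$. So over $C$ we have $\Fil\,H'_{-1}\subset\beta'H'$ and $\Fil\,H'_1\subset\beta H'$. Therefore
\[
U=\beta^{-1}(\Fil\,H_1')/\Fil\,H'\quad\subset\quad U'=\beta'^{-1}(\Fil\,H'_{-1})/\Fil\,H'
\]
are subbundles of ranks $m$ and $n+1-m$. Comparing ranks, we see that $\F U$ spans $\ker(\beta|H)$ and that $\F U'$ spans $\ker(\beta'|H)$. The annihilators of these two kernels are $\ker(\beta'|H')$ and $\ker(\beta|H')$. Thus $U^\perp\subset U'$ and $U'^\perp\subset U$, and we obtain a morphism $C\to\DL_{n,m}$. It is injective on tangent spaces. Indeed, along a tangent vector the maps $\beta$ and $\beta'$ are constant, and $U,U'$ determine all the Hodge filtrations.

By Dieudonn\'e theory, passing to $\ker\beta$ identifies $C(\kb)$ with the set of totally isotropic subspaces $N\oplus N'\subset H\oplus H'$ which are stable under $\F$ and $\V$, with $\dim N=\dim N'=m$ and $u(e')\in N'$. By the above, $N=\F U$ and $N'$ is the annihilator of $\F U'$. So our morphism is injective on points.

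Conversely, given $(U,U')\in\DL_{n,m}(\kb)$, define $N$ and $N'$ by these formulas. Both $\F$ and $\V$ kill $N$. Isotropy follows from $U\subset U'$, and $\F N'\subset N$ follows from $U'^\perp\subset U$. Since $\langle\F x,y\rangle=\langle x,\V y\rangle^q$, the annihilator of $\V N'$ is the preimage of $U'$ in $H'$. Hence $\V N'\subset N$ follows from $U^\perp\subset U'$.

So $C\to\DL_{n,m}$ is a surjective closed immersion. Its source is smooth of dimension $n-m$, and the tangent spaces of its target have the same dimension. It is therefore an isomorphism.
\end{proof}

Center points exist: they are indexed by the self-dual lattices in the split space $\langle u\rangle^\perp$, cf.~\cite[Def.~14.5.1]{LRZ}. Hence $\CC$ is non-empty.

\subsection{The blow-up}
We use the following results for $r=1$, from \cite[Thm.~14.6.2, Prop.~16.4.1]{LRZ}. The morphism $\pi_2\colon\tN1\to\CZ(u)$ is proper, and is an isomorphism outside the center points. Its fiber over a center point is a Cartier divisor isomorphic to $\mathbb P^{n-1}$, with normal bundle $\mathcal O(-1)$. The morphism $\pi_1\colon\tN1\to\CN_n^{[1]}$ is finite flat of degree $q+1$. It is \'etale outside these fibers and totally ramified along them.

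\begin{lemma}\label{r=1}
The formal scheme $\tN1$ is the blow-up of $\CZ(u)$ in the reduced scheme $\CZ(u)^\cent$.
\end{lemma}

\begin{proof}
The universal property gives a proper morphism $\psi$ from $\tN1$ to this blow-up. The preimage under $\psi$ of an exceptional $\mathbb P^{n-1}$ is the corresponding fiber of $\pi_2$. Comparing normal bundles, we see that the induced map $\mathbb P^{n-1}\to\mathbb P^{n-1}$ pulls back $\mathcal O(1)$ to $\mathcal O(1)$, so it is an isomorphism. Hence $\psi$ is bijective on points and surjective on complete local rings. Both sides are regular of dimension $n$, so $\psi$ is an isomorphism.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}~\textup{(iv)}]
The space $\tN r=\CZ_1(u/\varpi)$ depends only on $u$. We may therefore take as its framing isogeny the composite of those for $\CN_n^{[r,1]}$ and $\tN1$. The fiber product
\[
\mathcal P=\tN r\times_{\CZ(u)}\tN1
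\]
classifies diagrams $Y\times\overline\CE\to X\leftarrow Y_1\times\overline\CE$. The space $\mathcal B'=\tN1\times_{\CN_n^{[1]}}\CN_n^{[r,1]}$ is the closed locus in $\mathcal P$ where the induced quasi-isogeny $\phi\colon Y\dashrightarrow Y_1$ is an isogeny. By Lemma \ref{r=1}, the blow-up $\mathcal B$ of $\tN r$ in $\CC$ is also closed in $\mathcal P$, being a strict transform. Its ideal is locally killed by a power of the ideal of $\CC$, hence by a power of $\varpi$. Now $\mathcal B'$ is flat over $\CN_n^{[r,1]}$, and so over $\Ob$. It follows that $\mathcal B'\subset\mathcal B$.

Since $\mathcal B$ is regular and flat, the points with values in rings of integers of finite extensions of $\breve F$ are schematically dense in each of its complete local rings. So it suffices to show that $\phi$ is an isogeny at such a point. Consider the Tate modules $T(Y)$, $T(Y_1)$ and $T(X)$. The lattice $T(X)\cap T(Y_1)[1/\varpi]$ is integral for the polarization form, and it contains both $T(Y)$ and $T(Y_1)$. But $T(Y_1)$ has $O_F$-colength one in its dual, so it is a maximal integral $O_F$-lattice. Hence $T(Y)\subset T(Y_1)$, and $\phi$ is an isogeny by Tate's theorem.

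Thus $\mathcal B=\mathcal B'$. The remaining assertions follow by base change from the properties of $\pi_1\colon\tN1\to\CN_n^{[1]}$.
\end{proof}

\section{The space $\tM^{[r]}$}\label{s:M}

\subsection{Description by special divisors}
Let $r=2m$ with $2\le r\le n$, and let $\CN=\CN_{n+1}^{[r,0]}$. We number the chain as in \eqref{chain}, so that $d=3$, $0^*=1$ and $m_0=m$. Let $u$ have length one. By \cite[\S3.10]{LRZ}, the space $\tM^{[r]}$ is the preimage of $\CZ(u)\simeq\CN_n$ in $\CN$. Its subspaces $\tM^{[r],+}$ and $\tM^{[r],-}$ are the preimages of the divisors $\CZ(u)^{[r]}$ and $\CY(u)^{[r]}-\CZ(u)^{[r]}$ on $\CN_{n+1}^{[r]}$. In our notation,
\[
\tM^{[r]}=\CZ_0(u),\qquad\tM^{[r],+}=\CZ_{-1}(u),\qquad\tM^{[r],-}=\CZ_0(u)\cap\bigl(\CZ_1(u)-\CZ_{-1}(u)\bigr).
\]
At a point of $\CZ_{-1}(u)$, the vector $u$ splits off a factor $\bE$ of $Y'$, on which $\alpha_{-1}=\varpi\lambda^{-1}$ is multiplication by $\varpi$. Hence $a\notin A_{-2}$. By Theorem \ref{equation}~(i), the divisor $\CZ_{-1}(u)$ is defined there by a $(-1)$-coordinate. So \S\ref{s:diff} applies with $i=0$, and gives $\cD=\cD_n^{[r]}$.

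\begin{lemma}\label{point}
The subscheme $\CC\subset\cD_n^{[r]}$ meets $\tM^{[r],+}$.
\end{lemma}

\begin{proof}
Let $L$ be a self-dual hermitian lattice of rank $n-2$, and let $L'\subset L$ be a vertex lattice of type $r-2$. Let $\Pi$ be a uniformizer of $\operatorname{End}(\BE)$ which is conjugate-linear for $O_F$. Consider the isogeny
\[
\Pi\times\Pi\times\mathrm{incl}\times\mathrm{id}\colon\ \bE\times\BE\times(L'\otimes\bE)\times\bE\longrightarrow\BE\times\bE\times(L\otimes\bE)\times\bE.
\]
The principal polarization of the target pulls back to a polarization of type $r$. Choose a framing for which $u$ is the inclusion of the last factor. We obtain a point of $\CZ_{-1}(u)$ at which $A_{-1}$ is $\tau$-stable. Since $\Lie(\Pi)=0$, we have $t_0\in\fm$. So we are in case (iii)(b) of Theorem \ref{equation}, and the point lies in $\CC$.
\end{proof}

\subsection{Proof of Theorem \ref{mainM}}
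Proposition \ref{twostep} and Lemma \ref{point} give the regularity and flatness of $\cD_n^{[r]}$, as well as part (ii). Note that for $m=1$ the blow-up is an isomorphism.

Let $z\in\CZ_0(u)$. Write the equations of $\CZ_{-1}(u)$, $\CZ_0(u)$ and $\CZ_1(u)$ at $z$ as $\xi$, $\xi\eta$ and $\xi\eta\eta'$. By Theorem \ref{equation} for $i=1$, the element $\eta'$ is a unit times $t_1$ modulo $\xi\eta$. So the ideal of $\tM^{[r],-}$ is
\[
(\xi\eta,\eta\eta')=\eta\cdot(\xi,t_1).
\]
It contains $\varpi\eta$, and $R/(\eta)$ is flat. Hence the flat closure of $\tM^{[r],-}$ is $\cD_n^{[r]}$. At the point of Lemma \ref{point}, the elements $\xi$, $\eta$ and $t_1$ all lie in $\fm$. There the ideal is non-zero and contained in $\fm^2$, so the quotient is not regular. It is not flat either, since the class of $\eta$ is non-zero and is killed by $\varpi$.\qed

\section{The graph version of the AT conjecture of type $(r,0)$}\label{s:graph}

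\subsection{The test function}
We follow the conventions of \cite[\S\S4, 6.1]{LRZ}. Let $W_0$, resp.~$W_1=\BV$, be the split, resp.~non-split, hermitian space of dimension $n+1$. Matching is defined with respect to special vectors $u_0\in W_0$ and $u\in W_1$ of length $\varpi$. Let $K_{n+1}$ be the stabilizer of a self-dual lattice containing $u_0$. The stabilizer of $u_0$ in $K_{n+1}$ has volume one, and so has $\GL_n(O_{F_0})$. The integer $c_r$ is the degree of $\tN r\to\CZ(u)$ on generic fibers.

Let $S_{n+1}(F_0)=\{\gamma\in\GL_{n+1}(F)\mid\gamma\bar\gamma=1\}$, and let $\omega_{S,s}$ be the transfer factor of \cite[\S4.2]{LRZ}. For regular semi-simple $\gamma$, put
\[
\Orb(\gamma,\phi',s)=\omega_{S,s}(\gamma)\int_{\GL_n(F_0)}\phi'(b^{-1}\gamma b)\,(-q^{-s})^{\val\det b}\,db.
\]
Its derivative at $s=0$ is denoted by $\partial\!\Orb(\gamma,\phi')$. For an $O_{F_0}$-lattice $L\subset F_0^{n+1}$, let $\mathbf 1_L$ be the characteristic function of the stabilizer of $L\otimes O_F$ in $S_{n+1}(F_0)$. In terms of the standard basis, the lattices in Corollary \ref{graph} are
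\begin{gather*}
L_0=\langle e_1,\dots,e_{n+1}\rangle,\qquad
L_1=\langle e_1,\dots,e_{n-1},\ \varpi e_n,\ e_n+\varpi^{-1}e_{n+1}\rangle,\\
L_2=\langle e_1,\dots,e_{n-1},\ \varpi e_n,\ \varpi^{-1}e_{n+1}\rangle.
\end{gather*}

Let $\mathcal L$ be the set of lattices $L$ with $e_{n+1}\in L$ and ${}^te_{n+1}(L)\subset\varpi^{-1}O_{F_0}$. For $L=bL_0$, put $\val L=\val\det b$. The semi-Lie orbital integral of the unit function at $(\gamma,e_{n+1},\varpi\,{}^te_{n+1})$ is
\[
O(\gamma,s)=\omega_{S,s}(\gamma)\sum_{L\in\mathcal L}\mathbf 1_L(\gamma)\,(-q^{-s})^{\val L}.
\]

\begin{lemma}\label{unfold}
For $\phi'=\mathbf 1_{L_0}+(q^n-1)\mathbf 1_{L_1}+\mathbf 1_{L_2}$, we have $O(\gamma,s)=\Orb(\gamma,\phi',s)$.
\end{lemma}

\begin{proof}
Let $L\in\mathcal L$ and $L^\flat=L\cap F_0^n$. Then $L$ is one of
\[
L^\flat\oplus\langle e_{n+1}\rangle,\qquad L^\flat+\langle x+\varpi^{-1}e_{n+1}\rangle,\qquad L^\flat\oplus\langle\varpi^{-1}e_{n+1}\rangle,
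\]
where $x$ is a non-zero class in $\varpi^{-1}L^\flat/L^\flat$. So $\GL_n(F_0)$ has three orbits on $\mathcal L$, represented by $L_0$, $L_1$ and $L_2$. The stabilizers have volumes $1$, $(q^n-1)^{-1}$ and $1$, and $\val L_j=0$ for each $j$. The lemma follows by summing over the orbits.
\end{proof}

\subsection{Proof of Corollary \ref{graph}}
If $\gamma$ matches $g$, then $(\gamma,e_{n+1},\varpi\,{}^te_{n+1})$ matches the pair formed by $g$ and the special vector. We apply the semi-Lie fundamental lemma, cf.~\cite{BP}, \cite{ZZ}. It says that $O(\gamma,0)=0$ if $g\in\U(W_1)(F_0)$. For $g\in\U(W_0)(F_0)$, it says that $O(\gamma,0)$ is the number of $g$-stable self-dual lattices containing $u_0$. This number equals $\Orb(g,\mathbf 1_{K_{n+1}})$, because the stabilizer of $u_0$ acts transitively on the self-dual lattices containing $u_0$, cf.~\cite[proof of Thm.~6.2.1]{LRZ}. By Lemma \ref{unfold}, this proves the transfer statement.

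Now let $g\in\U(W_1)(F_0)_\rs$. It is shown in \cite[Lem.~8.1.3 and proof of Thm.~8.1.1]{LRZ} that, whenever $\tN r$ is regular,
\[
\bigl\langle\tN r,(1,g)\tN r\bigr\rangle_{\tN r\times\CN_{n+1}}=c_r\bigl\langle\CZ(u),(1,g)\CZ(u)\bigr\rangle_{\CZ(u)\times\CN_{n+1}}.
\]
Here the cycles are embedded as graphs, and the brackets denote Euler--Poincar\'e characteristics of derived intersections. By Theorem \ref{main}, this identity holds for all odd $r$. By the projection formula, the bracket on the right is the intersection number of $\CZ(u)$ with the derived fixed point locus of $g$. The semi-Lie AFL \cite{Z2}, \cite{MZ}, \cite{ZZ} states that this number, multiplied by $\log q$, equals $-\frac{d}{ds}\big|_{s=0}O(\gamma,s)$. We conclude by Lemma \ref{unfold}.\qed

\begin{remark}\label{constant}
The reduction to the semi-Lie AFL is that of \cite{LRZ}. In \cite[Lem.~6.2.5]{LRZ} the sum over $\mathcal L$ is unfolded with other orbit representatives, which accounts for the correction term there. The coefficient printed in that lemma in place of our $q^n-1$ is $q^{2(n+1)}-1$. It arises as the volume of $(\varpi^{-1}O_{F_0})^n\smallsetminus O_{F_0}^n$, and so should read $q^n-1$. For this reason we have redone the computation instead of quoting it.
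\end{remark}

\end{document}
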